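# Conductance, localization and the phase boundary near the perturbed spin quantum Hall transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the network model of the spin quantum Hall transition with arbitrary unitary perturbations of its nodes, which take it from class C to class A. We show that percolation controls transport in the perturbed model itself, to all orders in the perturbation strength $\lambda$. The mean conductance of an $L\times L$ sample stays within $\lambda L^{7/4+o(1)}$ of its percolation value. At a distance $|\epsilon|\ge\lambda^{3/7-o(1)}$ from the critical point the network is exponentially localized, with localization length $|\epsilon|^{-4/3+o(1)}$. For the usual perturbations we prove that a delocalized point exists inside this window, and we obtain the crossover exponent $8/7$ from matching upper and lower bounds. Power-law correlated phases give a continuous family of crossover exponents between $4/7$ and $8/7$.

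## I. Introduction

Symmetry sorts Anderson transitions into classes [1], and few of these transitions can be treated exactly. One that can is the spin quantum Hall (SQH) transition in class C [2,3]. Gruzberg, Ludwig and Read mapped its network model to bond percolation using supersymmetry (SUSY) [4]. The mapping has been extended to general graphs [5,6], to several multifractal observables [7] and to random networks [8]. All these transport results need the class C symmetry.

Breaking the symmetry causes a crossover to class A. Bhardwaj, Gruzberg and Kagalovsky [9] considered link phases with mean $\delta_0$ and variance $p^2$, and a spin dependence $\Delta$ of the nodes. They found that $\delta_0$, $p^2$ and $\Delta^2$ all couple to the one-hull operator. Scaling then predicts the length exponents $\mu_{\delta_0}=4/7$ and $\mu_p=\mu_\Delta=8/7$, and a phase boundary $|\epsilon|\sim(a\Delta^2+bp^2)^{3/7}$.

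That calculation uses retarded Green's functions only. Transport in class A involves products of retarded and advanced functions, so the split transitions are invisible in it, as Ref. [4] already noted. The crossover has since been studied in the sigma model [10]. For the class A network of Chalker and Coddington [11], localization in the plane has been proved only far from the transition [12]. We know of no controlled result on transport near the perturbed SQH point.

In this paper we obtain such results. The key step is that the determinant of a transmission amplitude is a purely retarded quantity, and it bounds the transmission probability from below. Unitarity turns this into a two-sided bound. An induction in the level broadening then gives localization with no loss in the exponent. We draw on multiscale analysis [13], fractional moments [14], Kitaev's flow index [15] and the topological argument for delocalization [16].

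Section II defines the model and states the results. Section III extends the percolation mapping to class A. Sections IV–VI treat conductance, localization and delocalization, and Sec. VII compares with published numerics. Technical steps are in the Appendices.

## II. The model and a summary of results

The nodes lie on $\mathbb Z^2$. The links are oriented as in Ref. [11], so flux turns left or right at each node. Distances between nodes or link midpoints are measured in the maximum norm. Each link $e$ carries two channels and a Haar-distributed matrix $u_e\in\mathrm{SU}(2)$. Each node carries a matrix $\mathcal S\in\mathrm U(4)$ with an arbitrary distribution. All these matrices are independent.

We write $\langle\cdot\rangle$ for the disorder average, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The letters $c,c_0,C$ denote positive constants, and $\asymp$ means equality up to constant factors.

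Let $\mathcal S^{ij}$ be the $2\times2$ block from incoming link $j$ to outgoing link $i$. Define

$$
P^{ij}=\tfrac12\langle\|\mathcal S^{ij}\|_2^2\rangle,\qquad
\alpha^{ij}=\frac{\langle\det\mathcal S^{ij}\rangle}{P^{ij}},\qquad
\beta^{ij}=\frac{\langle\|\mathcal S^{ij}\|_2^2\det\mathcal S\rangle}{2P^{ij}} .
\tag{1}
$$

By unitarity, the two left turns at a node have the same $P$ and $\beta$, as do the two right turns. Also $|\alpha|,|\beta|\le1$. We assume that at every node $P=\frac12+\epsilon$ for left turns and $P=\frac12-\epsilon$ for right turns, with $|\epsilon|\le\frac14$. The strength of symmetry breaking is

$$
\lambda=\sup\max\big(|1-\alpha^{ij}|,\,|1-\beta^{ij}|\big),
\tag{2}
$$

with the supremum over nodes and turns. It vanishes in class C.

**The standard family.** Take spin-diagonal nodes with left and right amplitudes $t_{\uparrow,\downarrow}=\sin(\theta\pm\Delta)$ and $r_{\uparrow,\downarrow}=\cos(\theta\pm\Delta)$. Multiply each incoming doublet by $e^{i\delta}$, with independent Gaussian phases of mean $\delta_0$ and variance $p^2$. The mean $\delta_0$ is the energy, or a uniform Zeeman field. For small perturbations, $\lambda\asymp|\delta_0|+p^2+\Delta^2$.

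Conjugating a node by $i\sigma_2$ reverses the sign of $\Delta$ there, and the Haar matrices absorb this change. Uniform and staggered $\Delta$ are therefore equivalent. Up to a reparametrization, this family is the isotropic model of Ref. [9].

**Observables.** A sample $\Omega$ is a finite set of nodes. Links that enter or leave it are called entrances and exits. The one-step operator is $\mathcal U(e',e)=\mathcal S^{e'e}u_e$, and $G_\Omega=(1-\mathcal U)^{-1}$. The blocks of $G_\Omega$ from entrances $x$ to exits $y$ form the unitary scattering matrix $S$.

The conductance from a set $X$ of entrances to a set $Y$ of exits is $g=\sum_{x\in X,y\in Y}T(y,x)$, where $T(y,x)=\|S(y,x)\|_2^2$. In class C the matrix $S$ equals $\tilde S\equiv\sigma_2S^*\sigma_2$, so we measure the crossover by

$$
\mathcal D=\tfrac12\langle\|S-\tilde S\|_2^2\rangle .
\tag{3}
$$

The localization length $\xi$ is the smallest number such that

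$$
\tau(R)\equiv\sup_{\Omega,\ |e-e'|\ge R}\big\langle\|G_\Omega(e',e)\|^{1/2}\big\rangle\le10\,e^{1-R/\xi}\quad\text{for all }R.
\tag{4}
$$

The bound $\tau\le10$ always holds (Appendix C). Since $T(y,x)\le2\|S(y,x)\|^{1/2}$, a finite $\xi$ implies exponential decay of mean transmissions.

**Percolation.** At each node, independently, choose two left turns with probability $\frac12+\epsilon$ and two right turns otherwise. The resulting paths are the hulls of bond percolation. We use $\mathbb P$ and $\mathbb E$ for this ensemble. Let $\pi(R)$ be the probability that the hull through a given link reaches distance $R$, which is the two-arm probability. Set

$$
m(L)=L\sum_{d=0}^L\pi(d).
\tag{5}
$$

We use the following known facts.

- **(P1)** Let $\xi_\epsilon$ be the correlation length. Then $\pi(R)\le Ce^{-cR/\xi_\epsilon}$. For $L\le\xi_\epsilon$, $\pi(L)$ is comparable to its critical value, and a hull crosses an $L\times L$ square with probability at least $c$ [17].
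- **(P2)** At $\epsilon=0$, the two-arm probability of an annulus obeys $\pi(r,R)\asymp\pi(R)/\pi(r)\ge c(r/R)^{1-c}$, so that $m(L)\asymp L^2\pi(L)$. The number of hull crossings of an annulus of fixed aspect ratio has bounded mean. These are standard consequences of box-crossing estimates; see Ref. [17] for the methods.
- **(P3)** At $\epsilon=0$, $\pi(R)=R^{-1/4+o(1)}$, and hence $m(L)=L^{7/4+o(1)}$. Also $\xi_\epsilon=|\epsilon|^{-4/3+o(1)}$.

The exponents in (P3) are the usual exact values [18]. They were proved on the triangular lattice from conformal invariance [19], and a recent preprint gives conformal invariance on the square lattice [20]. We use (P3) only where numerical exponents appear.

**Theorem 1 (conductance and crossover).** Let $g_0$ be twice the mean number of hulls from $X$ to $Y$. Let $s_1\ge s_2\ge\dots$ be the singular values of the block of $S$ from $X$ to $Y$.

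(a) In every sample,
$$
|\langle g\rangle-g_0|\le\mathcal D,\qquad\Big\langle\sum_k(s_{2k-1}-s_{2k})^2\Big\rangle\le\mathcal D .
$$

(b) In an $L\times L$ square with $L\ge2$, $\mathcal D\le C\lambda m(L)$. For the standard family at $\epsilon=\delta_0=0$, also $\mathcal D\ge c\lambda m(L)$ whenever $\lambda m(L)\le c_0$.

(c) Let $\epsilon=\Delta=0$. Replace the independent phases by centered Gaussian phases with covariance $\asymp p^2(1+r)^{-\zeta}$ at distance $r$, where $0\le\zeta<7/4$. Then (a) still holds, and in the square $\mathcal D=p^2L^{7/2-\zeta+o(1)}$ for $p^2L^{7/2-\zeta}\le1$.

**Theorem 2 (localization).**

(a) For all $\kappa,\gamma>0$ there is an $N_0$ with the following property. If an integer $N\ge\max(N_0,\xi_\epsilon)$ satisfies $\lambda m(N)\le N^{-\kappa}$, then $\xi\le N^{1+\gamma}$.

(b) If $2\le L\le\xi_\epsilon$ and $\lambda m(L)\le c_0$, then $\xi\ge cL/\ln L$.

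**Theorem 3 (delocalization).** In the standard family with small $\delta_0,p,\Delta$, there is an $\epsilon_c$ at which $\xi=\infty$.

By (P1) and (P3), $m(N)\le N^{7/4+o(1)}$ for all $\epsilon$. For any fixed $\kappa>0$, Theorem 2 therefore gives

$$
\xi=|\epsilon|^{-4/3+o(1)}\quad\text{as }\epsilon\to0\text{ with }\lambda\le|\epsilon|^{7/3+\kappa}.
\tag{6}
$$

Taking $N\simeq\lambda^{-4/7+\kappa}$ shows that every delocalized point obeys

$$
|\epsilon_c|\le\lambda^{3/7-o(1)} .
\tag{7}
$$

| Quantity at $\lambda>0$ | Earlier predictions | This work |
|---|---|---|
| Crossover exponent for $p,\Delta$ | $3/2$ [4]; $8/7$ [9] | $8/7$, from two-sided bounds on $\mathcal D$ |
| Same, correlated phases | – | $4/(7-2\zeta)$ |
| Mean conductance | – | within $\lambda L^{7/4+o(1)}$ of $g_0$ |
| $\xi$ outside the critical window | from scaling | Eq. (6), for any U(4) nodes |
| $\xi$ at $\epsilon=0$ | $\sim\lambda^{-4/7}$ [9] | $\ge\lambda^{-4/7+o(1)}$ |
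| Critical $\epsilon$ | $\sim\pm\lambda^{3/7}$ [9] | Theorem 3 and Eq. (7) |

*Table I. Summary of results.*

## III. Percolation mapping without class C symmetry

For a hull $h$, let $|h|$ be its number of node passages. Give it the weight

$$
w(h)=\prod_{\text{nodes visited once}}\alpha\ \prod_{\text{nodes visited twice}}\beta ,
\tag{8}
$$

where each factor is taken for the turn that $h$ makes. All factors lie in the unit disk, so

$$
|w(h)|\le1,\qquad|1-w(h)|\le\lambda|h| .
\tag{9}
$$

Let $h_x$ be the hull that starts at the entrance $x$.

**Proposition.** On any finite network whose nodes have two incoming and two outgoing links,

$$
\langle\det S(y,x)\rangle=\mathbb E\big[w(h_x);\ h_x\text{ ends at }y\big].
\tag{10}
$$

Here each node is resolved with its own probabilities $P^{ij}$. The proof is in Appendix A and follows the SUSY method of Refs. [4,6]. For $w=1$, Eq. (10) is the known mapping. For spin-diagonal nodes it is a loop representation of the averaged transfer matrix of Ref. [9].

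In the standard family put $\Lambda=\langle e^{2i\delta}\rangle$. Then $\beta=\Lambda^2$. For a left turn $\alpha=2\Lambda t_\uparrow t_\downarrow/(t_\uparrow^2+t_\downarrow^2)$, and for a right turn $r$ replaces $t$. At $\epsilon=0$ this gives

$$
w(h)=e^{(2i\delta_0-2p^2)|h|}\,(\cos2\Delta)^{n_1(h)},
\tag{11}
$$

where $n_1(h)$ is the number of nodes that $h$ visits exactly once.

## IV. Conductance and crossover exponents

Every complex $2\times2$ matrix $Z$ satisfies

$$
\|Z\|_2^2=2\,\mathrm{Re}\det Z+\tfrac12\|Z-\tilde Z\|_2^2,
\tag{12}
$$

because the last term equals $|Z_{11}-Z_{22}^*|^2+|Z_{12}+Z_{21}^*|^2$. Take $Z=S(y,x)$ and use Eq. (10):

$$
\langle T(y,x)\rangle=2\,\mathbb E[\mathrm{Re}\,w(h_x);\,h_x\to y]+d(y,x),\qquad
d(y,x)=\tfrac12\langle\|S(y,x)-\tilde S(y,x)\|_2^2\rangle\ge0 .
$$

The individual terms $d(y,x)$ are unknown. Their sum, however, is fixed by the unitarity condition $\sum_yT(y,x)=2$:

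$$
\mathcal D_x\equiv\sum_yd(y,x)=2\,\mathbb E[1-\mathrm{Re}\,w(h_x)],\qquad\mathcal D=\sum_x\mathcal D_x .
\tag{13}
$$

For any set $Y$ of exits,

$$
\sum_{y\in Y}\langle T(y,x)\rangle-2\,\mathbb P(h_x\to Y)=\sum_{y\in Y}d(y,x)-2\,\mathbb E[1-\mathrm{Re}\,w(h_x);\,h_x\to Y].
$$

The right side is a difference of two numbers in $[0,\mathcal D_x]$. We obtain the basic inequality

$$
\Big|\sum_{y\in Y}\langle T(y,x)\rangle-2\,\mathbb P(h_x\to Y)\Big|\le\mathcal D_x\le2\lambda\,\mathbb E|h_x| .
\tag{14}
$$

Summing over $x\in X$ proves the first bound of Theorem 1(a).

For the second bound, let $t$ be the transmission block. The matrix $t_0=(t+\tilde t)/2$ is quaternion real, so its singular values come in equal pairs. By Mirsky's inequality [21], the $\ell^2$ distance between the ordered singular values of $t$ and $t_0$ is at most $\|t-t_0\|_2$. Hence $\sum_k(s_{2k-1}-s_{2k})^2\le\frac12\|t-\tilde t\|_2^2$, whose mean is at most $\mathcal D$.

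Now take an $L\times L$ square, and let $H=\sum_x|h_x|$ be the total length of its open hulls. A link at distance $d$ from the boundary lies on an open hull with probability at most $\pi(d)$. Thus $\mathbb EH\le Cm(L)$, and Eq. (14) gives $\mathcal D\le C\lambda m(L)$.

For the lower bound put $\epsilon=\delta_0=0$ and $H_1=\sum_xn_1(h_x)$. By Eq. (11), $w=e^{-s}$ with $c\lambda n_1\le s\le C\lambda|h|$. Appendix B shows that $\mathbb EH_1\ge cm(L)$ and $\mathbb EH^2\le Cm(L)^2$. Using $1-e^{-s}\ge s-s^2/2$ in Eq. (13), we find

$$
\mathcal D\ge c\lambda m(L)-C\lambda^2m(L)^2 .
$$

This proves Theorem 1(b). The class C constraint on $S$ is therefore first violated at order one when $L=(p^2+\Delta^2)^{-4/7+o(1)}$.

For correlated phases we apply Eq. (10) at fixed phases and then average. The hull probabilities do not depend on the phases. So Eq. (13) and part (a) hold with

$$
w(h)=\exp\Big(-2\,\mathrm{Var}\sum_{e\in h}\delta_e\Big),\qquad-\ln w(h)\asymp p^2\sum_{e,f\in h}(1+|e-f|)^{-\zeta}.
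\tag{15}
$$

Appendix B derives Theorem 1(c) from this. The resulting exponent $4/(7-2\zeta)$ joins the two values $4/7$ and $8/7$ of Ref. [9]. The mechanism is the one Weinrib and Halperin found for correlated disorder [22], here with the hull dimension $7/4$ as the threshold.

## V. Localization length

We begin with Theorem 2(b). Apply Eq. (14) in a square, taking for $Y$ the exits at distance at least $L/2$ from $x$. By (P1) and Theorem 1(b), $\sum_{|x-y|\ge L/2}\langle T(y,x)\rangle\ge c$ if $c_0$ is small. Hence $\tau(L/2)\ge cL^{-2}$, and Eq. (4) gives the claim.

The upper bound is harder. Equation (14) makes long-range transmission as small as $N^{-\kappa}$, while finite-size criteria need a large negative power of $N$. We gain this power by attaching leads on a grid and closing them in small steps. For the rest of this section we assume the hypotheses of Theorem 2(a) and consider samples of diameter at most $N^2$.

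### A. An absorbing grid

Take the union of two square grids of mesh $N$, made of lines at half-integer coordinates. Let $\mathcal C$ be the set of links of the sample cut by these lines. Any two given links belong to $\mathcal C$ for a suitable choice of the grids.

Let $W$ be the first-return operator on $\mathcal C$, obtained by eliminating all other links. It is a contraction, and $W(e',e)=0$ for $|e-e'|>N$. Define

$$
G_\eta=(1+\eta-W)^{-1},\qquad\|G_\eta\|\le1/\eta .
$$

Then $G_0$ is the restriction of $G_\Omega$ to $\mathcal C$.

The broadening $\eta$ can be produced by leads. On each link of $\mathcal C$ insert a spin-independent beam splitter with through amplitude $z=1/(1+\eta)$, one new entrance and one new exit. These nodes have $\alpha=\beta=1$. Up to unitary factors, the amplitude from the new entrance at $e$ to the new exit at $e'\ne e$ is

$$
(1-z^2)\,[W(1-zW)^{-1}](e',e)=\eta(2+\eta)\,G_\eta(e',e).
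$$

Apply Eq. (14) to all new entrances, counting in $|h|$ only the original nodes. Their hulls are disjoint pieces of original hulls, and each piece touches the grid. A link at distance $d$ from the grid lies on such a piece with probability at most $\pi(d)$. In a sample of diameter at most $R$, where $R\ge N$, this gives

$$
\Big\langle\eta^2\sum_{|e-e'|\ge\ell}\|G_\eta(e',e)\|_2^2\Big\rangle\le CR^2\pi(\ell)+C(R/N)^2\lambda m(N).
\tag{16}
$$

The right side does not depend on $\eta$.

### B. Closing the leads

Call a random quantity *negligible* if, for every $D$ and all large $N$, its norm exceeds $N^{-D}$ with probability at most $N^{-D}$. This must hold uniformly over models, samples, grids and links. We write $\approx$ for equality up to a negligible term. All dimensions and operator norms in the next proof are bounded by powers of $N$, so negligible errors remain negligible.

**Lemma 1.** Let $M=N^{\kappa/16}$ and $\eta=M^{-k}$, with a fixed integer $k\ge0$. For every $\gamma>0$, $G_\eta(e',e)$ is negligible when $|e-e'|\ge N^{1+\gamma}$.

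*Proof.* For $k=0$, the Neumann series gives $\|G_1(e',e)\|\le2^{-|e-e'|/N}$.

Assume the claim for $\eta$. Put

$$
\eta'=\eta/M,\qquad\omega=\eta-\eta',\qquad K=\omega G_\eta,\qquad\mathcal L=1+\eta'-W .
$$

Then $\|K\|\le1$ and $\mathcal LK=\omega(1-K)$. Fix $\gamma\le\kappa/8$ and set $\ell=N^{1+\gamma}$. By assumption, the elements of $K$ at distance $\ell$ or more are negligible.

Let $\phi$ be a unit vector on the link $e$, and let $\psi=G_{\eta'}\phi$. Since $\psi=K\psi+G_\eta\phi$, we have $\psi\approx K\psi$ at distance $\ell$ or more from $e$.

Fix an integer $n$. For $j=1,\dots,2n$, let the ring $A_j$ consist of the nodes of the sample whose distance from $e$ lies in $(10j\ell,10(j+1)\ell]$. Regard $A_j$ as a sample, with resolvent $G^{(j)}_{\eta'}$, and define

$$
\Theta_j^2=\eta'^2\sum_{|f-f'|\ge\ell}\|G^{(j)}_{\eta'}(f',f)\|_2^2 .
$$

The $\Theta_j$ are independent. By Eq. (16) and (P1), $\langle\Theta_j^2\rangle\le C_nN^{-3\kappa/4}$.

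For a given $j$, let $\chi_I$ project on the links $f\in\mathcal C$ with $|f-e|/\ell-10j\in I$. The next three inequalities hold up to negligible terms.

*The middle of the ring.* Put $\psi_1=K\chi_{[2,8]}\psi$. It is negligible outside $[1,9]$, and $\psi_1\approx\psi$ on $[3,7]$. The vector

$$
v=\mathcal L\psi_1=\omega(\chi_{[2,8]}\psi-\psi_1)
$$

is therefore negligible outside $[1,3]\cup[7,9]$, and $\|v\|\le2\eta\|\chi_{[2,8]}\psi\|$. On vectors supported in $[1,9]$, the operators $W$ of the full sample and of $A_j$ coincide. Hence $\psi_1\approx G^{(j)}_{\eta'}v$. The region $[4,6]$ is at distance at least $\ell$ from $[1,3]\cup[7,9]$, so

$$
\|\chi_{[4,6]}\psi\|\le2M\Theta_j\|\chi_{[2,8]}\psi\| .
\tag{17}
$$

*Beyond the ring.* Put $\chi=\chi_{[5,\infty)}$ and $\psi_2=K\chi\psi$. Then $\psi_2\approx\psi$ on $[6,\infty)$, and

$$
\mathcal L\psi_2=\omega(\chi\psi-K\chi\psi)\approx\omega[\chi,K]\psi\approx\omega[\chi,K]\chi_{[4,6]}\psi .
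$$

Since $\|\mathcal L^{-1}\|\le1/\eta'$,

$$
\|\chi_{[6,\infty)}\psi\|\le2M\|\chi_{[4,6]}\psi\| .
\tag{18}
$$

*Iteration.* Let $q_j$ be the norm of $\psi$ beyond distance $10j\ell$ from $e$. This sequence is non-increasing, and $q_1\le1/\eta'$. Equations (17) and (18) give

$$
q_{j+1}\le4M^2\Theta_j\,q_j .
$$

Call a ring good if $\Theta_j\le N^{-\kappa/4}$. A good ring multiplies $q_j$ by at most $4N^{-\kappa/8}$. By Markov's inequality, a ring fails to be good with probability at most $C_nN^{-\kappa/4}$. By independence, at least $n$ rings are good except with probability $C_n'N^{-n\kappa/4}$. In that case $q_{2n+1}\le(4N^{-\kappa/8})^n/\eta'$, up to a negligible term.

The integer $n$ is arbitrary, and $10(2n+1)\ell<N^{1+2\gamma}$ for large $N$. Thus $\psi$ is negligible beyond distance $N^{1+2\gamma}$. Since $\gamma$ can be taken arbitrarily small, the induction is complete. ∎

### C. Exponential decay

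We now remove $\eta$. By Lemma 2 in Appendix C, $\|G_0\|\le N^{D+5}$ except with probability $N^{-D}$. Choose $k$ so that $\eta\le N^{-3D-11}$. On this event the resolvent identity gives

$$
\|G_0-G_\eta\|\le2\eta\|G_0\|^2\le N^{-D}.
$$

Therefore $G_\Omega(e',e)$ is negligible for $|e-e'|\ge N^{1+\gamma}$. The tail bound of Lemma 2 converts this into a moment bound:

$$
\langle\|G_\Omega(e',e)\|^{1/2}\rangle\le N^{-D/2}+\int_0^\infty\min(N^{-D},24/s^2)\,ds\le CN^{-D/2}.
$$

This holds for every $D$. Lemma 3 in Appendix C, with $R=N^{1+\gamma}$ and $\gamma<1$, now gives $\xi\le CN^{1+\gamma}$. Decreasing $\gamma$ absorbs the constant and proves Theorem 2(a).

## VI. Existence of a delocalized point

Follow this path in the standard family: switch on the perturbation at $\epsilon=-\frac14$, increase $\epsilon$ to $\frac14$, and switch the perturbation off. For a small perturbation, Theorem 2(a) gives localization on the first and last legs. Suppose that $\xi<\infty$ on the middle leg as well.

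The criterion of Lemma 3 then holds at each point of the path, for some $R$. It involves finitely many averages, and these are continuous in the parameters because Lemma 2 gives uniform integrability. By compactness, $\xi$ is bounded along the path.

Take a large $L\times L$ square with $L$ even. Let $\Pi$ equal 1 on boundary links above its horizontal midline and 0 on those below. Let $\chi$ project on the entrances within distance $L/10$ of the left end of the midline. Following Ref. [15], define the flow

$$
J=\mathrm{tr}\,\chi(S^\dagger\Pi S-\Pi)=\sum_{x\in\chi}\sum_yT(y,x)\,[\Pi(y)-\Pi(x)].
$$

Define $J'$ in the same way at the right end. By Eq. (4), the following statements hold up to errors exponentially small in $L$, outside an event of exponentially small probability.

1. The matrix $S^\dagger\Pi S-\Pi$ consists of two blocks, one near each end of the midline. So $J+J'$ equals its trace, which is not random.
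2. The projector $S^\dagger\Pi S$ commutes with $\chi$, so $J$ is an integer.
3. $J$ can be computed in the left half of the square alone, and $J'$ in the right half. Indeed, the error in $S(y,x)$ is $\sum_eG_\Omega(y,e)G_{\rm half}(e,x)$, summed over links $e$ that leave that half for the other.

Both flows are bounded by $CL$. By statements 1 and 3, they are close to independent variables with a fixed sum, so the variance of $J$ is exponentially small. By statement 2, $\langle J\rangle$ is exponentially close to an integer. Since $\langle J\rangle$ is continuous, this integer is constant along the path.

At the endpoints $\lambda=0$, and by Eq. (14) $\langle J\rangle$ is twice the mean flow of the hulls. Hull diameters have exponential tails for $|\epsilon|\ge\frac14$. The same argument, applied to the permutation defined by the hulls, therefore lets us move $\epsilon$ to $\pm\frac12$ without changing the integer.

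At $\epsilon=\frac12$ every entrance on the left side is joined to the adjacent exit above it. At $\epsilon=-\frac12$ it is joined to the one below. The two hull flows differ by 1, so the two integers differ by 2. This contradiction proves Theorem 3.

## VII. Comparison with numerical results

We have performed no simulations. Reference [9] collapsed the Kramers splitting of Lyapunov exponents with $\mu_p=1.15$. Theorem 1 bounds the root-mean-square splitting of singular values in a square by $pL^{7/8+o(1)}$, which is the corresponding scaling variable with $\mu_p=8/7$.

The value $\mu_\Delta\approx1.45$ of Ref. [2] and the conjecture $3/2$ of Ref. [4] cannot describe the onset of symmetry breaking. By Theorem 1(b), $\mathcal D$ is already of order one at $L=|\Delta|^{-8/7+o(1)}$.

A recent computation gives $\nu=1.331(3)$ in class C [23]. Equation (6) shows that $\nu=4/3$ persists in class A for $\lambda\le|\epsilon|^{7/3+\kappa}$.

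## VIII. Conclusions

We have extended the percolation description of the SQH transition to transport in class A, for arbitrary unitary nodes. The network is exponentially localized outside a window $|\epsilon|\le\lambda^{3/7-o(1)}$, and in the standard family it delocalizes somewhere inside. Since $\delta_0$ is the energy, the unperturbed SQH network is also localized at all energies $|E|\le|\epsilon|^{7/3+\kappa}$ for small $\epsilon$.

Two predictions of Ref. [9] are proved here in one direction only. We have not shown that $\xi$ is finite at $\epsilon=0$, or that two transitions exist with a separation as large as $\lambda^{3/7}$. Both would require control of class A localization beyond the crossover length, where Eq. (14) gives no information.

## Appendix A: SUSY derivation of the mapping

To each link attach the polynomials in commuting variables $b_\uparrow,b_\downarrow$ and anticommuting variables $f_\uparrow,f_\downarrow$. A scattering matrix acts by linear substitution, identically on $b$ and $f$. Multiply each link matrix by a small number $z$, and join the node operators along internal links by supertraces.

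These operations are Gaussian integrals whose bosonic and fermionic determinants cancel. The result is the substitution operator of $S$ [4,6]. With $F=f_\uparrow f_\downarrow$, the determinant $\det S(y,x)$ is the coefficient of $F_y$ in the image of $F_x$.

The Haar average projects each link on its SU(2) singlets. These are

$$
1,\qquad F,\qquad B=b_\uparrow f_\downarrow-b_\downarrow f_\uparrow .
$$

Call a link occupied if it carries the even state $F$ or the odd state $B$. Substitutions preserve degree, so each node conserves the number of occupied links. An empty node has weight 1.

*One occupied link.* Any $2\times2$ matrix multiplies both $F$ and $B$ by its determinant. The state therefore passes from $j$ to $i$ with amplitude $\det\mathcal S^{ij}$.

*Two occupied links.* The cosine–sine decomposition gives

$$
\mathcal S=(v_1\oplus v_2)\,\mathcal O\,(v_3\oplus v_4),\qquad v_k\in\mathrm U(2).
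$$

Here $\mathcal O$ is diagonal in spin. For $a=b,f$ it acts by

$$
a_{1\sigma}\to r_\sigma a_{1\sigma}-t_\sigma a_{2\sigma},\qquad a_{2\sigma}\to t_\sigma a_{1\sigma}+r_\sigma a_{2\sigma},\qquad r_\sigma^2+t_\sigma^2=1 .
$$

The matrices $v_k$ contribute $\prod_k\det v_k=\det\mathcal S$.

The products $f_{1\sigma}f_{2\sigma}$ are invariant under $\mathcal O$, so $F_1F_2\to F_1F_2$. Keeping the terms of degree two on each link, we also find

$$
b_{1\uparrow}f_{1\downarrow}F_2\to r_\uparrow^2\,b_{1\uparrow}f_{1\downarrow}F_2+t_\uparrow^2\,F_1b_{2\uparrow}f_{2\downarrow}.
$$

The same formula holds for $b_{1\downarrow}f_{1\uparrow}F_2$ with the spin labels interchanged. The singlet parts of $b_\uparrow f_\downarrow$ and $b_\downarrow f_\uparrow$ are $B/2$ and $-B/2$. Thus

$$
B_1F_2\to\rho\,B_1F_2+(1-\rho)F_1B_2,\qquad\rho=\tfrac12(r_\uparrow^2+r_\downarrow^2)=\tfrac12\|\mathcal S^{11}\|_2^2 .
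$$

The odd derivation $Q$ defined by $Qf=b$ and $Qb=0$ commutes with substitutions and with the projection. It satisfies $QF=B$ and $QB=0$. Applying it to the rules for $F_1F_2$ and $B_1F_2$ gives

$$
F_1B_2\to\rho\,F_1B_2+(1-\rho)B_1F_2,\qquad B_1B_2\to(2\rho-1)B_1B_2 .
$$

A doubly occupied node therefore acts as $\det\mathcal S\,[\rho\,\mathrm{Id}+(1-\rho)\,\mathrm{Ex}]$, where $\mathrm{Ex}$ is the graded exchange of the two links.

Expand every node in this way. The occupied links then form one path from $x$ to $y$, together with closed loops. Each closed loop has supertrace $1-1=0$, so only the path survives. After averaging over the independent nodes, the path has a factor $P\alpha$ at each node visited once and $P\beta$ at each node visited twice. The product of the factors $P$ is the probability that $h_x$ follows this path.

This proves Eq. (10) with an extra factor $z^{2|h_x|}$. Both sides are analytic and bounded for $|z|<1$. We let $z\to1$ by dominated convergence. ∎

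## Appendix B: Percolation estimates

Here $\epsilon=0$, the sample is an $L\times L$ square, and $d_e$ is the distance from the link $e$ to its boundary.

*Second moment.* Let $r=|e-f|$. If $r\ge d_e/4$, then also $r\ge d_f/5$, and we use two-arm events in disjoint boxes of radii $d_e/12$ and $d_f/15$. If $r<d_e/4$, we use two boxes of radius $r/3$ and the annulus around $e$ with radii $2r$ and $d_e$. Independence and (P2) give

$$
\mathbb P(e,f\text{ lie on open hulls})\le C\pi(d_e)\,[\pi(d_f)+\pi(r)] .
\tag{B1}
$$

The sum of the bracket over all $f$ within distance $R$ of $e$ is at most $Cm(R)$. Hence $\mathbb EH^2\le Cm(L)^2$.

*Nodes visited once.* Fix a plaquette in the square. With probability at least $\pi(2L)$, a piece of a hull runs from one of its corners to an exit without meeting its corners again. This event does not depend on the four corner nodes.

With probability $1/16$, those nodes make the plaquette a closed loop. The piece then belongs to an open hull that visits its corner exactly once. Each node is a corner of at most four plaquettes. Summing over plaquettes gives $\mathbb EH_1\ge cL^2\pi(2L)\ge cm(L)$.

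*Correlated phases.* Use $1-w\le-\ln w$ in Eq. (13), together with Eqs. (15) and (B1). Summing over dyadic shells gives

$$
\mathcal D\le Cp^2m(L)\sum_{R=2^k\le2L}m(R)R^{-\zeta}=p^2L^{7/2-\zeta+o(1)} .
$$

For the lower bound, count the links of open hulls in the central square of side $L/2$. This count has mean at least $cm(L)$ and second moment at most $Cm(L)^2$. By the Paley–Zygmund inequality, it exceeds $cm(L)$ with probability bounded below.

By (P2), the number of open hulls that reach the central square has bounded mean. So with probability at least $c$, a single open hull has length at least $cm(L)$. Its contribution to Eq. (13) gives

$$
\mathcal D\ge c\min\big(1,\ p^2L^{-\zeta}m(L)^2\big).
$$

This proves Theorem 1(c).

## Appendix C: Bounds on the Green's function

The two lemmas below adapt the usual Wegner bound and finite-size criterion [14] to SU(2) disorder.

**Lemma 2.** Choose $k$ links and condition on all disorder except their link matrices. The restriction of $G_\Omega$ to these links has norm at least $s$ with probability at most $12k/s$.

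*Proof.* First let $V$ be any fixed contraction, and let $u=u_1\oplus\dots\oplus u_k$. Put $\Gamma=(1+\eta-Vu)^{-1}$ with $\eta=2/s$. The Hermitian part of $\Gamma$ is positive. Each diagonal block of $\Gamma$ has the form $(1+\eta)^{-1}(1-Zu_i)^{-1}$, where $\|Z\|<1$ and $Z$ does not depend on $u_i$.

Let $\mathrm{ch}_n$ denote the trace in the $n$th symmetric power. For $n\ge2$,

$$
\mathrm{tr}(Zu_i)^n=\mathrm{ch}_n(Zu_i)-\det Z\ \mathrm{ch}_{n-2}(Zu_i).
$$

The Haar average of $\mathrm{ch}_n(Zu_i)$ vanishes for $n\ge1$. Therefore $\langle\mathrm{tr}(1-Zu_i)^{-1}\rangle=2-\det Z$, and $\langle\mathrm{Re\,tr}\,\Gamma\rangle\le3k$.

Suppose that a unit vector $\psi$ has $\|(1-Vu)\psi\|\le1/s$. Then $\|\eta\Gamma\psi-\psi\|\le\frac12$, and so $\mathrm{Re\,tr}\,\Gamma\ge s/4$. By Markov's inequality, this has probability at most $12k/s$.

In particular, $1-\mathcal U$ and its compressions to subsets of links are almost surely invertible. Eliminating all links except the chosen ones writes the restriction of $G_\Omega$ as $(1-Vu)^{-1}$. Here $V$ does not depend on the chosen link matrices, and it is a contraction by flux conservation. ∎

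For $k=2$, integrating the tail gives

$$
\big\langle\|G_\Omega(e',e)\|^{1/2}\big\rangle_{u_e,u_{e'}}\le2\sqrt{24}<10 .
\tag{C1}
$$

Let $\tau_*(R)$ be the supremum in Eq. (4), restricted to samples of diameter at most $2R+2$.

**Lemma 3.** There is a $c_1>0$ such that, for any $R\ge1$, the inequality $R^2\tau_*(R)<c_1$ implies $\xi\le CR$.

*Proof.* Take links $x,y$ with $|x-y|\ge2R+6$. Let $\Omega_x$ and $\Omega_y$ be the parts of $\Omega$ within distance $R+1$ of them. Split each path at its first exit $e$ from $\Omega_x$ and its last entrance $e'$ into $\Omega_y$:

$$
G_\Omega(y,x)=\sum_{e,e'}G_{\Omega_y}(y,e')\,G_\Omega(e',e)\,G_{\Omega_x}(e,x).
$$

This identity holds with damping, and then without it by continuity. The sum has at most $CR^2$ terms. The norms of the two outer factors are independent of each other and do not depend on $u_e$ or $u_{e'}$. Taking square roots and using Eq. (C1) gives

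$$
\tau(2R+6)\le C_1R^2\tau_*(R)^2\le C_1R^2\tau(R)^2 .
\tag{C2}
$$

Put $b(R)=4C_1(R+6)^2\tau(R)$, so that $b(2R+6)\le b(R)^2$. If $c_1$ is small, the first inequality in Eq. (C2) gives $b(R_0)\le1/e$ at $R_0=2R+6$. We may assume $C_1\ge1$. Iteration then yields $\tau\big(2^k(R_0+6)-6\big)\le e^{-2^k}$ for all $k$. Since $\tau$ is non-increasing and at most 10, we conclude that $\xi\le2(R_0+6)$. ∎
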